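\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Baryc}{Baryc}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\begin{document}

\title{Intrinsic geometry of ample sets and complexes of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandelt, Chepoi, Dress, and Koolen proved that a set $L\subseteq\{\pm1\}^E$ is ample if and only if the inclusion of its cube complex into $\R^E$ is an $\ell_1$-isometry. We show that the ambient hypercube, the prescribed embedding, and the cubical shape of the cells can all be dispensed with.

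A finite connected cube complex is ample as soon as it admits some isometric embedding into $\ell_1$. It is even enough that its first Betti number vanishes and that any five barycenters satisfy the pentagonal inequality. More generally, among regular cell complexes with even $2$-cells, endowed with a canonical metric, the same conditions characterize the complexes of oriented matroids. Without any topological hypothesis, we classify the cube complexes that embed isometrically into $L_1$: after one subdivision, they are the isometric subcomplexes of products of circles. Finally, we extend the metric, covector, cocircuit, and realizability characterizations of ampleness to Cartesian products, where they were left open by Chepoi and Maat.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the geometric characterization of ample sets by Bandelt, Chepoi, Dress, and Koolen \cite{BCDK}. It compares two metrics on a complex that is already placed in a hypercube. We show that the intrinsic metric alone detects ampleness. We also prove corresponding results for two generalizations of ample sets: complexes of oriented matroids (COMs) \cite{BCK} and ample sets of Cartesian products \cite{CM}.

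\subsection*{Ampleness}
Let $E$ be a finite set and $\varnothing\ne L\subseteq\{\pm1\}^E$. The \emph{cubihedron} $|L|$ consists of the faces of $[-1,1]^E$ having all their vertices in $L$, and $G(L)$ is its graph. The set $L$ is \emph{ample}, or \emph{lopsided} \cite{La,BCDK06}, if $|L|$ contains a face parallel to $\R^A$ whenever $L$ projects onto $\{\pm1\}^A$. A closed set $K\subseteq\R^E$ is \emph{weakly convex} if any two of its points are joined in $K$ by an $\ell_1$-geodesic. The main theorem of \cite{BCDK} states that $L$ is ample if and only if $|L|$ is weakly convex. The same paper shows that the ample sets are the orthant intersection patterns of weakly convex sets.

\subsection*{Our results}
Let $X$ be a finite connected cube complex, given abstractly and endowed with its intrinsic $\ell_1$-metric. Write $b_1(X)$ for its first Betti number. Each of the following properties holds if and only if $X$ is isomorphic to the cubihedron of an ample set (Corollary \ref{cubes}).

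\medskip\noindent
{\it {\rm(1)} Embeddability:} $X$ is isometric to a subset of the sequence space $\ell_1$.

\medskip\noindent
{\it {\rm(2)} Five-point criterion:} $b_1(X)=0$, and any five barycenters of cells satisfy
\begin{equation}\label{pent}
d(x_1,x_2)+d(x_1,x_3)+d(x_2,x_3)+d(y_1,y_2)\le\sum_{i=1}^3\sum_{j=1}^2 d(x_i,y_j).\tag{P}
\end{equation}

\medskip\noindent
{\it {\rm(3)} Negative type:} $b_1(X)=0$, and the barycenters form a metric space of negative type.

\medskip
The intrinsic $\ell_1$-metric extends canonically to regular cell complexes in which proper faces of a cell have fewer vertices than the cell (Definition \ref{canonical}). Our main result, Theorem \ref{main}, applies to all such complexes whose $2$-cells have an even number of edges. No sign maps are given in advance, and the cells are not assumed to come from oriented matroids.

\medskip\noindent
{\it {\rm(4)} Metric characterization of COMs:} each of (1), (2), (3) holds if and only if $X$ is the cell complex of a COM.

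\medskip
The embedding of a COM is supplied by Theorem \ref{order}:

\medskip\noindent
{\it {\rm(5)} Weak convexity of order complexes:} a set of sign maps closed under composition satisfies strong elimination if and only if its order complex is weakly convex in $\R^E$.

\medskip
A circle embeds isometrically into $L_1$ but not into $\ell_1$, so the condition on $b_1$ cannot be omitted. For cube complexes we determine what happens without it (Theorem \ref{tori}).

\medskip\noindent
{\it {\rm(6)} Tori:} the pentagonal inequality \eqref{pent}, negative type, and $L_1$-embeddability are equivalent for cube complexes. They hold exactly when the cubical subdivision is an isometric subcomplex of a product of circles.

\medskip
Chepoi and Maat \cite{CM} list geometry, realizability, covectors and cocircuits, and duality as parts of the theory that are missing for Cartesian products. Theorems \ref{products} and \ref{prisms} treat all of these except duality. In particular:

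\medskip\noindent
{\it {\rm(7)} Cartesian products:} a subset of a product is ample if and only if its prism complex is weakly convex. An abstract prism complex comes from such a set if and only if it satisfies (1).

\subsection*{Historical note}
Djokovi\'c \cite{Dj} characterized the isometric subgraphs of hypercubes (\emph{partial cubes}). Avis \cite{Av} and Roth and Winkler \cite{RW} showed that a connected bipartite graph is a partial cube if its metric satisfies \eqref{pent} or has negative type. Lemmas \ref{shadow} and \ref{coherence} adapt their arguments. Knauer and Marc \cite{KM} determined which partial cubes are tope graphs of COMs, and we use their theorem at the end of the proof of (4).

For an oriented matroid, the order complex in (5) is a truncation of the real Bergman fan; see \cite{CLY}. The operation $\triangleleft$ of Section \ref{s:order} is the left sum through which Loho and Skomra \cite{LS} relate such fans to signed tropical convexity. Campbell, Hendrey, Lund, and Tompkins \cite{CHLT} settled the one-dimensional counterpart of (6), for arbitrary edge lengths: a metric graph has negative type if and only if it contains no theta. The elimination axiom in Theorem \ref{products} is that of Ardila and Develin \cite{AD} for tropical oriented matroids, specialized to families closed under taking faces.

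\subsection*{Organization}
Section \ref{s:prelim} collects definitions and introduces the canonical metric. Section \ref{s:order} deals with order complexes. Section \ref{s:half} recovers sign maps from the metric, and Section \ref{s:main} proves the main theorem. Sections \ref{s:tori} and \ref{s:prod} concern tori and Cartesian products.

\section{Preliminaries}\label{s:prelim}

\subsection{Metric spaces}
A point $z$ is \emph{between} $x$ and $y$ if $d(x,z)+d(z,y)=d(x,y)$. The set of these points is $[x,y]$. A set is \emph{convex} if it contains $[x,y]$ whenever it contains $x$ and $y$. The space $\R^E$ carries the $\ell_1$-metric, in which betweenness is coordinatewise. By Menger's theorem, a closed set $K\subseteq\R^E$ is weakly convex if and only if between any two distinct points of $K$ there is a third point of $K$.

A metric is \emph{pentagonal} if \eqref{pent} holds for any five points, not necessarily distinct. It has \emph{negative type} if $d(x,y)=\|\psi(x)-\psi(y)\|^2$ for some map $\psi$ into a Hilbert space. Subsets of $L_1$ have both properties \cite{DL}.

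\begin{lemma}\label{shadow}
In a pentagonal space, every set $\{x: d(x,q)=d(x,p)+d(p,q)\}$ is convex.
\end{lemma}

\begin{proof}
Let $x_1,x_2$ belong to this set and let $z\in[x_1,x_2]$. With $x_3=q$, $y_1=z$, and $y_2=p$, inequality \eqref{pent} reduces to $d(z,p)+d(p,q)\le d(z,q)$.
\end{proof}

\subsection{Sign maps, ample sets, and COMs}
We order $\{\pm1,0\}^E$ coordinatewise by $0\preceq\pm1$. The \emph{composition} $t\circ t'$ agrees with $t$ on the support of $t$ and with $t'$ elsewhere. A nonempty set $J\subseteq\{\pm1,0\}^E$ is \emph{sign-convex} if, whenever $t,t'\in J$ and $t(e)t'(e)=-1$, some $t''\in J\cap[t,t']$ has $t''(e)=0$. It is a \emph{COM} if it satisfies face symmetry and strong elimination:
\begin{itemize}
\item[(FS)] $t\circ(-t')\in J$ for all $t,t'\in J$;
\item[(SE)] if $t,t'\in J$ and $t(e)t'(e)=-1$, then some $t''\in J$ has $t''(e)=0$ and $t''(g)=(t\circ t')(g)$ for all $g$ with $t(g)t'(g)\ne-1$.
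\end{itemize}
COMs are closed under composition. Those containing the zero map are the oriented matroids. The members of a COM are its \emph{covectors}, and the maximal ones are its \emph{topes}. As usual, we assume that no coordinate vanishes identically and that no two nonconstant coordinates are equal or opposite. This does not restrict the posets $(J,\preceq)$ that occur.

Call $L\subseteq\{\pm1\}^E$ \emph{isometric} if $G(L)$ is an isometric subgraph of the hypercube. For a nonempty subset $R$ of such a set $L$, let $\sigma(R)\in\{\pm1,0\}^E$ be the barycenter of the smallest face of $[-1,1]^E$ containing $R$. Then $R$ is convex in $L$ exactly when $R=\{s\in L:\sigma(R)\preceq s\}$. A convex set $R$ is \emph{gated} if $\sigma(R)\circ s\in L$ for all $s\in L$. It is \emph{antipodal} if it is symmetric about the point $\sigma(R)$. Let $\Baryc(L)$ be the set of barycenters of the faces of $|L|$, and put $J(K)=\{\sign(x):x\in K\}$ for $K\subseteq\R^E$. We use the following known results.

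\begin{itemize}
\item[(A)] \cite[Theorems 1 and 2, Lemmas 4 and 5]{BCDK}. A set $L$ is ample if and only if $|L|$ is weakly convex. For an upward closed set $J$ and $L=J\cap\{\pm1\}^E$, the following are equivalent: $J$ is sign-convex; $J$ is isometric in the grid graph on $\{\pm1,0\}^E$; $L$ is ample and $J=\Baryc(L)$. If $K$ is weakly convex, then $J(K)$ is sign-convex.
\item[(B)] \cite{La,BCDK06}. Let $L$ be ample. Then $L$ is isometric, and so is the set $L^e\subseteq\{\pm1\}^{E-\{e\}}$ of maps both of whose extensions lie in $L$. If $L$ meets a face of the hypercube in a nonempty set symmetric about the center of that face, then $L$ contains all vertices of the face.
\item[(C)] \cite[Sections 4 and 11]{BCK}. The topes of a COM $J$ form an isometric set $L$. The reverse of $(J,\preceq)$ is the face poset of a contractible regular cell complex with graph $G(L)$, called the \emph{cell complex of $J$}.
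\item[(D)] \cite[Theorem 1.1 and Section 4]{KM}. An isometric set $L$ is the tope set of a COM if and only if all its antipodal subsets are gated. The covectors are then the maps $\sigma(R)$ with $R\subseteq L$ antipodal.
\end{itemize}

\subsection{Cell complexes and their canonical metric}
By a \emph{complex} $X$ we mean a finite connected regular CW complex in which no proper face of a cell contains all vertices of that cell. Two cells may share several faces. A complex is \emph{even} if each $2$-cell has an even number of edges. It is a \emph{cube complex} or a \emph{prism complex} if its cells are combinatorial cubes or products of simplices, respectively.

Let $(P,\le)$ be the poset of nonempty cells of $X$. Let $G$ be the graph of $X$ and $\rho$ its distance, counted in edges. A cell $c$ has vertex set $V(c)$ and graph $G(c)$. For $f<c$, let $h(f,c)$ be the largest distance in $G(c)$ from a vertex of $c$ to the set $V(f)$. Note that $h(f,c)\ge1$.

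\begin{definition}[Canonical metric]\label{canonical}
Put $n(v)=0$ for vertices $v$, and
\[
n(c)=\max\{n(f)+h(f,c):f<c\}
\]
for all other cells. A simplex of the barycentric subdivision corresponds to a chain $c_0<\dots<c_k$. Identify it affinely with the simplex in $\ell_1$ whose $i$th vertex is $(1,\dots,1,0,0,\dots)$, with $n(c_i)$ ones. The resulting metrics agree on common faces. The \emph{canonical metric} $d_X$ is the length metric that they define on $X$.
\end{definition}

Explicitly, for a point with barycentric coordinates $\mu_0,\dots,\mu_k$, put $\tau_i=\mu_i+\dots+\mu_k$. The distance within the simplex is then
\begin{equation}\label{simplex}
\sum_{i=1}^k\bigl(n(c_i)-n(c_{i-1})\bigr)\,|\tau_i-\tau_i'|.\tag{S}
\end{equation}
Since there are finitely many simplices and each is convex, $d_X$ may be computed using polygonal paths.

We identify cells with their barycenters. Let $\delta$ be the shortest-path metric on $P$ in which comparable cells $f<c$ are joined by a step of length $n(c)-n(f)$.

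\begin{lemma}\label{delta}
For all cells $f,c$ and every vertex $w$:
\begin{itemize}
\item[\rm(a)] $d_X(f,c)=\delta(f,c)$;
\item[\rm(b)] $\delta(f,c)-(n(c)-n(f))$ is a nonnegative even integer, which is zero exactly when $f\le c$;
\item[\rm(c)] $\delta(w,c)=n(c)+2\rho(w,V(c))$. In particular, $\delta=2\rho$ on vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $d_X\le\delta$ on $P$. Extend $F=\delta(f,\cdot)$ affinely to each simplex. There it equals $F(c_0)+\sum_i(F(c_i)-F(c_{i-1}))\tau_i$, which is $1$-Lipschitz by \eqref{simplex}. This proves (a).

A path in $P$ from $f$ to $c$ has length $n(c)-n(f)+2D$, where $D$ is the total length of its descending steps. This gives (b).

For (c), follow a path from $w$ to $c$ with a vertex that always lies in the current cell. The vertex stays in place at an ascending step. At a step descending from $g$ to $g'$, it needs to move along at most $h(g',g)\le n(g)-n(g')$ edges. Hence $\rho(w,V(c))\le D$. Conversely, a shortest edge path from $w$ to $V(c)$, followed by a step up to $c$, has the asserted length.
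\end{proof}

The \emph{order complex} $\|J\|\subseteq[-1,1]^E$ of a set $J\subseteq\{\pm1,0\}^E$ is the union of the simplices spanned by the chains of $J$. It is a subcomplex of the barycentric subdivision of the hypercube, and $\|\Baryc(L)\|=|L|$.

\begin{lemma}\label{COMmetric}
The cell complex of a COM $J$, with its canonical metric, is isometric to $\|J\|$ with its intrinsic $\ell_1$-metric.
\end{lemma}

\begin{proof}
Let $z(c)$ be the number of zeros of the covector of $c$. Let $f<c$ have covectors $t'\succ t$. Each $s\in V(c)$ is within $z(c)-z(f)$ edges of $t'\circ s\in V(f)$. For $s\in V(f)$, the vertex $t\circ(-s)$ of $c$ is at least this far from $V(f)$. Thus $h(f,c)=z(c)-z(f)$, whence $n=z$. On a simplex of $\|J\|$, a coordinate that first vanishes at $c_i$ has constant sign and absolute value $1-\tau_i$. So the $\ell_1$-distance there is given by \eqref{simplex}.
\end{proof}

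In particular, the canonical metric of a cube complex is its intrinsic $\ell_1$-metric with cubes $[-1,1]^k$, as in \cite{BCDK}.

In a prism complex, $h(f,c)\le\dim c-\dim f$, with equality for facets. Hence $n=\dim$, and $\delta$ is the graph metric of the Hasse diagram of $P$. Every order interval of $P$ is a Boolean lattice, whose chains triangulate a unit $\ell_1$-cube. These cubes form the \emph{cubical subdivision} $X^\square$. Its graph is the Hasse diagram of $P$, which is bipartite, and $d_{X^\square}=2d_X$.

\section{Weak convexity of order complexes}\label{s:order}

The characterizations in (A) concern upward closed sets of sign maps. In this section we only assume closure under composition.

\begin{theorem}\label{order}
For a nonempty set $J\subseteq\{\pm1,0\}^E$ closed under composition, the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $J$ satisfies {\rm(SE)};
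\item[\rm(ii)] $\|J\|$ is weakly convex;
\item[\rm(iii)] $J=J(K)$ for some weakly convex set $K$;
\item[\rm(iv)] $J$ is sign-convex.
\end{itemize}
\end{theorem}

\begin{proof}
Since $J(\|J\|)=J$, we have (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(iv) is part of (A). For (iv)$\Rightarrow$(i), apply sign-convexity to $t\circ t'$ and $t'\circ t$. It remains to prove (i)$\Rightarrow$(ii).

For $x\in[-1,1]^E$ and $0<\lambda\le1$, define the \emph{level} $x^\lambda$ by $x^\lambda(e)=\sign x(e)$ if $|x(e)|\ge\lambda$, and $x^\lambda(e)=0$ otherwise. The levels form a chain, $x=\int_0^1x^\lambda\,d\lambda$, and $x\in\|J\|$ if and only if all levels of $x$ lie in $J$.

Let $(y\triangleleft x)(e)$ be $y(e)$ if $|y(e)|\ge|x(e)|$, and $x(e)$ otherwise. If the numbers $1=\lambda_1>\dots>\lambda_k=\lambda$ include all values $|x(e)|,|y(e)|$ that are at least $\lambda$, then
\[
(y\triangleleft x)^\lambda=y^{\lambda_1}\circ x^{\lambda_1}\circ\dots\circ y^{\lambda_k}\circ x^{\lambda_k}.
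\]
For $0<\theta\le1$, each level of $\theta x$ is zero or a level of $x$. Consequently $y\triangleleft\theta x\in\|J\|$ whenever $x,y\in\|J\|$.

Given distinct $x,y\in\|J\|$, we now find a third point of $\|J\|\cap[x,y]$.

First suppose that $|x(e)|\ne|y(e)|$ for some $e$, say $|x(e)|>|y(e)|$. The point $y\triangleleft x$ lies in $[x,y]$ and differs from $y$, so we may assume that it equals $x$. Then $|x(g)|>|y(g)|$ whenever $x(g)\ne y(g)$. Take $\theta<1$ close to $1$. The point $y\triangleleft\theta x$ agrees with $x$ and $y$ where they agree. At every other coordinate $g$ it equals $\theta x(g)$, which is strictly between $x(g)$ and $y(g)$.

Now suppose that $|x(g)|=|y(g)|$ for all $g$. Choose $e$ with $x(e)\ne y(e)$ such that $\mu=|x(e)|$ is maximal. By (SE), some $t\in J$ vanishes at $e$ and agrees with $x^\mu$ and $y^\mu$ wherever these agree. Choose $0<\nu<\mu$ exceeding all values $|x(g)|$ that are smaller than $\mu$, and put
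\[
z=\int_\mu^1x^\lambda\,d\lambda+(\mu-\nu)\,t+\int_0^\nu t\circ x^\lambda\,d\lambda .
\]
By the choice of $\mu$, we have $x^\lambda\preceq t$ for $\lambda>\mu$. Thus the sign maps in this formula form a chain of $J$, and $z\in\|J\|$. We have $z(g)=x(g)$ unless $x(g)=-y(g)=\pm\mu$, in which case $|z(g)|\le\mu$. Hence $z\in[x,y]$. Since $|z(e)|=\nu$, the point $z$ differs from $x$ and $y$.
\end{proof}

\section{Halfspaces}\label{s:half}

Throughout this section, $X$ is a complex such that $b_1(X)=0$ and $(P,\delta)$ is pentagonal or of negative type. We construct sign maps for its cells.

A \emph{half-edge} is a pair $(u,m)$, where $m$ is an edge and $u$ is an end of $m$. By Lemma \ref{delta}(b), $\delta(c,u)-\delta(c,m)=\pm1$ for every cell $c$.

\begin{definition}[Halfspaces]
The \emph{halfspace} of a half-edge $(u,m)$ is
\[
H(u,m)=\{c\in P:\delta(c,m)<\delta(c,u)\}.
\]
A subset of $P$ \emph{cuts} $(u,m)$ if it contains exactly one of $u$ and $m$.
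\end{definition}

Let $m$ have ends $u$ and $v$. By Lemma \ref{delta}, $H(u,m)$ contains every cell $c\ge m$, and it contains a vertex $w$ exactly when $\rho(w,v)<\rho(w,u)$.

\begin{lemma}\label{coherence}
If $H=H(u,m)$ cuts $(u',m')$, then $H(u',m')$ equals $H$ when $m'\in H$, and equals $P-H$ otherwise. Moreover, $H$ cuts at most one half-edge of any shortest path of $G$.
\end{lemma}

\begin{proof}
In the pentagonal case, $H$ and $P-H$ are convex by Lemma \ref{shadow}. For any cell $c$, the nearer of $u',m'$ lies between $c$ and the farther one. So $c$ cannot be on the same side of $H$ as the farther one. This is the first assertion.

In the case of negative type, write $\delta(c,c')=\|\psi(c)-\psi(c')\|^2$ and consider the unit vectors $\varepsilon=\psi(m)-\psi(u)$ and $\varepsilon'=\psi(m')-\psi(u')$. Then
\begin{equation}\label{inner}
\langle\psi(c)-\psi(u),\varepsilon\rangle=\tfrac12\bigl(\delta(c,u)+1-\delta(c,m)\bigr)=\mathbf 1_H(c).\tag{N}
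\end{equation}
Hence $\langle\varepsilon',\varepsilon\rangle=\mathbf 1_H(m')-\mathbf 1_H(u')=\pm1$, so that $\varepsilon'=\pm\varepsilon$. The first assertion follows by comparing \eqref{inner} for the two half-edges.

The alternating sequence of vertices and edges of a shortest path of $G$ is a $\delta$-geodesic, by Lemma \ref{delta}(c). Suppose that it crosses $H$ in a step from $p$ to $q$. All later terms are nearer to $q$ than to $p$. By the first assertion they lie on the side of $q$.
\end{proof}

The vanishing of $b_1$ rules out the second alternative of this lemma.

\begin{lemma}\label{orientation}
If a halfspace $H$ cuts $(u',m')$, then $H(u',m')=H$.
\end{lemma}

\begin{proof}
Call a half-edge cut by $H$ \emph{positive} if its edge lies in $H$, and \emph{negative} otherwise. For a walk in $G$, let $\omega$ be the sum of the changes of $\mathbf 1_H$ along the positive half-edges that it traverses. This defines a $1$-cochain.

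By Lemma \ref{coherence}, a cell containing a positive half-edge lies in $H$, and a cell containing a negative one does not. So no $2$-cell contains half-edges of both kinds. On the boundary of a $2$-cell, $\omega$ is therefore either an empty sum or the total change of $\mathbf 1_H$, and it is zero in both cases. Thus $\omega$ is a cocycle. Since $b_1(X)=0$, it vanishes on all closed walks.

Write $H=H(u,m)$, and suppose that $(u',m')$ is negative. Let $v$ and $v'$ be the other ends of $m$ and $m'$. Then $m,v,u'\in H$, while $m',v',u\notin H$. Traverse $m$ from $u$ to $v$, a shortest path from $v$ to $u'$, the edge $m'$, and a shortest path from $v'$ to $u$. By Lemma \ref{coherence}, $H$ cuts no half-edge of the two shortest paths. Hence $\omega=1$ on this closed walk, a contradiction.
\end{proof}

\begin{lemma}\label{partialcube}
Every shortest path of $G$ between two vertices of a cell $c$ lies in $G(c)$. If $X$ is even, then $G$ is a partial cube.
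\end{lemma}

\begin{proof}
Let $(u,m)$ be the first half-edge of a shortest path from $u\in V(c)$ to $w\in V(c)$. The halfspace $H(u,m)$ contains $w$ but not $u$, so it cuts a half-edge of the connected graph $G(c)$. By Lemma \ref{orientation}, it contains $c$. Thus $\delta(m,c)=n(c)-1$, and $m\le c$ by Lemma \ref{delta}(b). The first assertion follows by induction. In particular, $G$ has no parallel edges.

Now let $X$ be even. Label an edge $m$, directed from $u$ to $v$, by the ordered pair $(H(u,m),H(v,m))$ of distinct halfspaces. The boundary of a $2$-cell is an isometric even cycle. Let $m=uv$ and $m'=u'v'$ be opposite edges of it, with $u'$ nearer to $u$ than to $v$. Then $H(u,m)$ contains $v'$ but not $u'$, while $H(v,m)$ contains $u'$ but not $v'$. By Lemma \ref{orientation}, the directed edges $uv$ and $u'v'$ have the same label.

It follows that, for each label, the number of edges traversed with this label minus the number traversed with the reversed label defines a cocycle. This cocycle vanishes on closed walks. So every closed walk has even length, and $G$ is bipartite. By Lemma \ref{coherence}, the set $\{w:\rho(w,v)<\rho(w,u)\}$ is convex in $G$ for all adjacent $u,v$. By Djokovi\'c's theorem \cite{Dj}, these two properties make $G$ a partial cube.
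\end{proof}

For even $X$ we may thus identify $G$ with $G(L)$, where $L\subseteq\{\pm1\}^E$ is isometric and has no constant coordinate. Each $V(c)$ is convex. Put $\sigma(c)=\sigma(V(c))$. Then $V(f)\subseteq V(c)$ if and only if $\sigma(c)\preceq\sigma(f)$.

\begin{proposition}\label{signs}
If $X$ is even, then:
\begin{itemize}
\item[\rm(a)] $V(c)$ is gated for every cell $c$;
\item[\rm(b)] if $g$ is between $f$ and $c$ in $(P,\delta)$, then $\sigma(g)\in[\sigma(f),\sigma(c)]$;
\item[\rm(c)] $f\le c$ if and only if $V(f)\subseteq V(c)$;
\item[\rm(d)] $\sigma(P)$ is sign-convex.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $e\in E$ and $\eta\in\{\pm1\}$. Let $m=uv$ be an edge of direction $e$ with $v(e)=\eta$. The vertices in $H(u,m)$ are the $s\in L$ with $s(e)=\eta$. This halfspace cuts a half of every edge of direction $e$. By Lemma \ref{orientation} it does not depend on $m$, and we denote it by $H_e^\eta$. We claim that
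\begin{equation}\label{member}
c\in H_e^\eta\iff\sigma(c)(e)\in\{0,\eta\}.\tag{H}
\end{equation}
If $\sigma(c)(e)=0$, then $c$ contains an edge of direction $e$, so it lies in both $H_e^+$ and $H_e^-$. If $\sigma(c)(e)=\eta$, then $\rho(u,V(c))=\rho(v,V(c))+1$. Lemma \ref{delta}(c) gives $\delta(c,u)=\delta(c,v)+2$, and $\delta(c,m)$ is the intermediate value. Hence $c$ lies in $H_e^\eta$ and not in $H_e^{-\eta}$. This proves \eqref{member}.

(a) Let $\sigma(c)(e)=0$. For every edge $m=uv$ of direction $e$, \eqref{member} gives $\delta(c,u)=\delta(c,m)+1=\delta(c,v)$. So $u$ and $v$ are equally far from $V(c)$. A shortest path from $s\in L$ to $V(c)$ therefore uses no such direction, and it ends at $\sigma(c)\circ s$.

(b) In the pentagonal case, this follows from \eqref{member} and the convexity of halfspaces and their complements.

In the case of negative type, we show that $\delta(f,c)=\|\sigma(f)-\sigma(c)\|_1$. By \eqref{inner} and Lemma \ref{orientation}, the vectors $\psi(m)-\psi(u)$ of two half-edges are equal if their halfspaces coincide, and orthogonal otherwise. Let $W$ be the span of these vectors. By \eqref{inner} and \eqref{member}, the orthogonal projection of $\psi(f)-\psi(c)$ onto $W$ has squared norm $\|\sigma(f)-\sigma(c)\|_1$. So it suffices to show that $\psi(f)-\psi(c)\in W$. This holds when $f$ and $c$ are vertices, since $G$ is connected.

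Let $z(c)$ be the number of zeros of $\sigma(c)$. By (a) and Lemma \ref{partialcube}, we have $h(f,c)\le z(c)-z(f)$ for $f<c$. By induction, $n(c)\le z(c)$. For $v\in V(c)$, the vector $\psi(c)-\psi(v)$ has squared norm $n(c)$, and its projection has squared norm $z(c)$. It therefore lies in $W$, which completes the proof of (b).

(c) Suppose that $V(f)\subseteq V(c)$, and use induction on $\delta(f,c)$. The relation $c<f$ is excluded by the definition of a complex. If $f$ and $c$ were incomparable, a shortest path between them would have an interior term $g$. By (b), $\sigma(c)\preceq\sigma(g)\preceq\sigma(f)$. The induction hypothesis would then give $f\le g\le c$. Hence $f\le c$. The converse is clear.

(d) Suppose that $\sigma(f)(e)\,\sigma(c)(e)=-1$. Consecutive terms of a shortest path from $f$ to $c$ have comparable sign maps. So some term $g$ has $\sigma(g)(e)=0$, and (b) applies.
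\end{proof}

\section{Metric characterization of COMs and ample sets}\label{s:main}

We first record how $\ell_1$ differs from $L_1$.

\begin{lemma}\label{circle}
A complex that embeds isometrically into $\ell_1$ is simply connected.
\end{lemma}

\begin{proof}
Otherwise the complex, being compact and locally contractible, contains a shortest noncontractible loop $C$. This loop is an isometrically embedded circle. Indeed, a shortcut would split it into two shorter loops, one of which is noncontractible.

Let $F$ be a coordinate of the embedding. Every point of $C$ lies between any given $x\in C$ and its antipode, and betweenness in $\ell_1$ is coordinatewise. So $F(x)$ is the minimum or the maximum of $F$ on $C$. Since this holds for all $x$ and $C$ is connected, $F$ is constant on $C$. This cannot be true of all coordinates.
\end{proof}

\begin{theorem}\label{main}
For an even complex $X$ with its canonical metric, the following statements are equivalent:
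\begin{itemize}
\item[\rm(i)] $X$ is isomorphic to the cell complex of a COM;
\item[\rm(ii)] $X$ is isometric to a weakly convex subset of some $\R^E$;
\item[\rm(iii)] $X$ embeds isometrically into $\ell_1$;
\item[\rm(iv)] $b_1(X)=0$ and $X$ embeds isometrically into $L_1$;
\item[\rm(v)] $b_1(X)=0$ and the set of barycenters is pentagonal;
\item[\rm(vi)] $b_1(X)=0$ and the set of barycenters has negative type.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{COMmetric} and Theorem \ref{order} give (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(iv) follows from Lemma \ref{circle}. Statement (iv) implies both (v) and (vi).

Assume (v) or (vi). By Lemma \ref{delta}(a), the results of Section \ref{s:half} apply, and we keep the notation used there. We claim that \emph{a nonempty convex set $R\subseteq L$ is the vertex set of a cell if and only if it is antipodal}. Given the claim, Proposition \ref{signs}(a) and (D) show that $\sigma(P)$ is a COM. Proposition \ref{signs}(c) then identifies $X$ with its cell complex.

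We prove the claim by induction on $\#R$. It is trivial for singletons. Let $\#R>1$ and assume it for all proper convex subsets of $R$. The proper antipodal subsets of $R$ are then vertex sets of cells, so they are gated. Also, $R$ is gated in itself. By (D), $R$ is the tope set of a COM $J_R$.

Suppose that $R=V(c)$ and that $R$ is not antipodal. By (D), the induction hypothesis, and Proposition \ref{signs}(c), the cell complex of $J_R$ has the same face poset as the boundary of $c$. Regular cell complexes with the same face poset are homeomorphic. The first is contractible by (C) and the second is a sphere, a contradiction.

Conversely, suppose that $R$ is antipodal. Choose a proper antipodal subset $A$ of $R$ for which $\sigma(A)$ has as many zeros as possible. Its reflection $A'$ in the point $\sigma(R)$ is another proper antipodal subset of $R$. Both are vertex sets of cells. Since $A\ne R$, there is an $e$ with $\sigma(R)(e)=0\ne\sigma(A)(e)$, and then $\sigma(A')(e)=-\sigma(A)(e)$. By Proposition \ref{signs}(d), some cell $c$ satisfies
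\[
\sigma(c)\in[\sigma(A),\sigma(A')]\quad\text{and}\quad\sigma(c)(e)=0.
\]
Thus $V(c)\subseteq R$, and $\sigma(c)$ has more zeros than $\sigma(A)$. If $V(c)$ were a proper subset of $R$, it would be antipodal by induction, contrary to the choice of $A$. Hence $V(c)=R$.
\end{proof}

\begin{corollary}\label{cubes}
A cube complex $X$ satisfies the conditions of Theorem \ref{main} if and only if it is isomorphic to the cubihedron of an ample set. For $X=|L|$ with $L$ isometric, they hold if and only if $L$ itself is ample.
\end{corollary}

\begin{proof}
Ample cubihedra satisfy (ii) by (A). Conversely, let $X$ be the cell complex of a COM $J$. A $k$-cube of $X$ has $3^k$ faces, and its covector has $n=k$ zeros by the proof of Lemma \ref{COMmetric}. So $J$ is upward closed. It is sign-convex by Theorem \ref{order}, and (A) applies. The last assertion holds because the isometric embedding of a partial cube is unique up to constant coordinates and symmetries of the hypercube.
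\end{proof}

The case of a single maximal cell gives a five-point characterization of oriented matroids.

\begin{corollary}
An even complex with a unique maximal cell is the cell complex of an oriented matroid if and only if $(P,\delta)$ is pentagonal.
\end{corollary}

\begin{proof}
Such a complex is a ball, so $b_1=0$. Its maximal cell $c$ has $\sigma(c)=\sigma(L)=0$.
\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{main} are needed. A cycle embeds into $L_1$, so the condition on $b_1$ cannot be dropped. The boundary of the $3$-cube has $b_1=0$ and its vertex set embeds into $\ell_1$, so barycenters cannot be replaced by vertices. A solid triangle satisfies (ii), by Theorem \ref{prisms} below, so evenness cannot be dropped. Finally, every metric on four points embeds into $\ell_1$ \cite{DL}. Hence no inequality on four points that is valid in $\ell_1$ can replace \eqref{pent}.
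\end{remark}

\section{Cube complexes in $L_1$}\label{s:tori}

We now remove the condition on $b_1$ for cube complexes. Let $\T$ be a circle of length $4$, divided into two edges by two antipodal vertices. The torus $\T^E$ is a cube complex, and its metric is the sum of the metrics of the factors. A subcomplex is \emph{isometric} if its intrinsic metric is the restriction of this metric.

\begin{theorem}\label{tori}
Let $X$ be a cube complex and let $Y=X^\square$. If the graph of $X$ is bipartite, one may also take $Y=X$. The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $X$ embeds isometrically into $L_1$;
\item[\rm(ii)] $X$ is pentagonal;
\item[\rm(iii)] $X$ has negative type;
\item[\rm(iv)] the Hasse diagram of the nonempty cells of $Y$ is a partial cube;
\item[\rm(v)] $Y$ is isomorphic to an isometric subcomplex of some torus $\T^E$.
\end{itemize}
\end{theorem}

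\begin{proof}
Statement (i) implies (ii) and (iii). The Hasse diagram of $Y$ is a bipartite graph, and by Lemma \ref{delta}(a) it is a metric subspace of $Y$. So each of (ii) and (iii) implies (iv), by the theorems of Avis and of Roth and Winkler quoted in the introduction. For (v)$\Rightarrow$(i), it suffices to embed $\T$ into $L_1$. To do so, send $x$ to one half of the indicator function of the semicircle centered at $x$.

For (iv)$\Rightarrow$(v), embed the Hasse diagram isometrically into a hypercube, with no constant coordinate. Opposite edges of a $4$-cycle have the same direction. So every direction is the direction of a half-edge of $Y$.

The two halves of an edge $uv$ of $Y$ have distinct directions $\alpha$ and $\beta$. On the vertices of $Y$, one of these coordinates separates $\{w:\rho(w,v)<\rho(w,u)\}$ from its complement. The other does the same for $\{w:\rho(w,u)<\rho(w,v)\}$. Since the graph of $Y$ is bipartite, these two partitions coincide. Hence any edge with one half of direction $\alpha$ has its other half of direction $\beta$, and conversely. The directions thus fall into disjoint pairs. Let $E$ be the set of pairs.

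The two coordinates of a pair range over a $4$-cycle, on which the vertices of $Y$ occupy two opposite positions. Identify this $4$-cycle with the Hasse diagram of $\T$, so that these positions are the vertices of $\T$. We obtain an isometric embedding $\varphi$ of the Hasse diagram of $Y$ into that of $\T^E$, taking vertices to vertices and edges to edges.

Let $u$ be a vertex of a $k$-cube $c$ of $Y$. The $k$ edges of $c$ at $u$ have distinct other ends, so they belong to distinct pairs. The Hasse diagram of $c$ is a product of $k$ paths of length two, and its $2k$ parallel classes are represented by the halves of these edges. Therefore $\varphi$ maps the face poset of $c$ isomorphically onto that of a $k$-cube of $\T^E$. Since $\varphi$ is injective, we may regard $Y$ as a subcomplex of $\T^E$.

It remains to join arbitrary $x,y\in Y$ by a geodesic of $\T^E$ lying in $Y$. Consider the coordinates in turn. If $x(e)\ne y(e)$ and $x(e)$ is not a vertex of $\T$, move it along a shortest arc towards $y(e)$ until it reaches $y(e)$ or a vertex. Then do the same with $y(e)$. Each motion stays in a cube of $Y$ and reduces the distance in $\T^E$ by its own length. So we may assume that, for each $e$, the points $x(e)$ and $y(e)$ are either equal or opposite vertices.

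Let $c$ and $c'$ be the smallest cubes containing $x$ and $y$. A shortest path from $c$ to $c'$ in the Hasse diagram of $Y$ gives a geodesic of $\T^E$ in $Y$ between their barycenters. This geodesic is constant in each coordinate $e$ with $x(e)=y(e)$. Replacing that constant by $x(e)$ keeps every point in its open cube. The result is the required geodesic from $x$ to $y$.
\end{proof}

\begin{remark}
If $X$ is a graph and $Y=X^\square$, the graph in (iv) arises by placing three new vertices on each edge of $X$. If it has negative type, then it is a partial cube, so the whole metric graph $X$ has negative type and contains no theta \cite{CHLT}. This confirms the conjecture on $3$-subdivisions in \cite{CHLT}. This one-dimensional consequence can also be obtained by combining \cite{RW} with \cite{KL}. We do not know whether (i)--(iii) remain equivalent for all even complexes.
\end{remark}

\section{Cartesian products}\label{s:prod}

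Let $U_1,\dots,U_k$ be disjoint nonempty finite sets with union $\Lambda$, and let $U=U_1\times\dots\times U_k$. A \emph{box} is a product $B=B_1\times\dots\times B_k$ with $\varnothing\ne B_i\subseteq U_i$. An \emph{interval} is a box $[u,v]=\prod_i\{u_i,v_i\}$, regarded as a hypercube.

A set $S\subseteq U$ is \emph{ample} \cite{CM} if the following holds for every choice of partitions of the factors: if $S$ meets every product of blocks, then $S$ contains a product of transversals of these partitions. By \cite[Theorems 2 and 3]{CM}, each of the following conditions is equivalent to ampleness:
\begin{itemize}
\item[(E)] $S\cap[u,v]$ is ample in the hypercube $[u,v]$ for all $u,v\in S$;
\item[(F)] for every choice of partitions of the factors, the tuples of blocks whose product is contained in $S$ induce an isometric subgraph of the Hamming graph on all tuples of blocks.
\end{itemize}

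Write points of $\R^\Lambda$ as $x=(x_1,\dots,x_k)$ with $x_i\in\R^{U_i}$. The \emph{prism complex} $\Pi(S)\subseteq\R^\Lambda$ consists of the tuples of probability vectors for which the product of the supports is contained in $S$. The role of $\R^E$ and its closed orthants is played by
\[
M=\{x\in\R^\Lambda:\min_{a\in U_i}x_i(a)=0\text{ for all }i\},\qquad
O(u)=\{x\in M:x_i(u_i)=0\text{ for all }i\}.
\]
When all factors have two elements, $M$ is isometric to $\R^k$ and the sets $O(u)$ become the usual closed orthants.

\begin{theorem}\label{products}
For a nonempty set $S\subseteq U$, the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $S$ is ample;
\item[\rm(ii)] $\Pi(S)$ is a weakly convex subset of $\R^\Lambda$;
\item[\rm(iii)] for all boxes $A,B\subseteq S$ and all $j$, some box $C\subseteq S$ has $C_j=A_j\cup B_j$ and $C_i\in\{A_i,B_i\}$ for $i\ne j$;
\item[\rm(iv)] for all maximal boxes $A,B$ of $S$ and all $j$, some maximal box $C$ of $S$ has $C_j\supseteq A_j\cup B_j$ and, for each $i$, $C_i\supseteq A_i$ or $C_i\supseteq B_i$;
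\item[\rm(v)] $S=\{u:K\cap O(u)\ne\varnothing\}$ for a relatively open set $K\subseteq M$ in which any two points are joined by an $\ell_1$-geodesic.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), and let $A,B\subseteq S$ be boxes. Let $U_i'$ be the disjoint union of a copy of $A_i$ and a copy of $B_i$. Let $S'\subseteq\prod_iU_i'$ be the preimage of $S$ under the natural map. The intersection of $S'$ with an interval between two of its points is the product of a full hypercube with the corresponding intersection for $S$. So $S'$ is ample by (E). Applying (F) to the partitions of the $U_i'$ into the two copies, we obtain the following \emph{exchange property}: the factors $A_i$ can be replaced by $B_i$ one at a time, in some order, so that all intermediate boxes lie in $S$.

The union of the boxes just before and just after the $j$th factor is replaced proves (iii). For (ii), take $x,y\in\Pi(S)$ with support boxes $A,B$. Move each $x_i$ to $y_i$ along a segment, in the order given by the exchange property. This is an $\ell_1$-geodesic in $\Pi(S)$.

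For (v), put $B(x)=\prod_i\{a:x_i(a)\le1\}$ and $K=\{x\in M:B(x)\subseteq S\}$. This set is relatively open, and it meets $O(u)$ exactly when $u\in S$. Given $x,y\in K$, apply the exchange property to $B(x)$ and $B(y)$. In the resulting order, move each $x_i$ linearly to the coordinatewise minimum of $x_i$ and $y_i$, and then to $y_i$. This is an $\ell_1$-geodesic in $M$. While the $i$th component moves, the $i$th factor of the box stays within $B(x)_i\cup B(y)_i$. So the geodesic lies in $K$.

The equivalence (iii)$\Leftrightarrow$(iv) follows by enlarging and shrinking boxes. For the remaining implications we verify (E) for an interval $Q=[u,v]$ with $u,v\in S$. We identify the boxes in $Q$ with sign maps.

If (ii) holds, then $\Pi(S\cap Q)$ is weakly convex, being the intersection of $\Pi(S)$ with a coordinate subspace. It is isometric to $|S\cap Q|$, so (A) applies. If (iii) holds, then $\Baryc(S\cap Q)$ is sign-convex, and again (A) applies.

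Finally, assume (v), and put $Z(x)=\prod_i\{a:x_i(a)=0\}$. Since $K$ is open, every subbox of a box $Z(x)$ with $x\in K$ is of the same form. So the boxes of this form contained in $Q$ constitute an upward closed set $J$, whose maximal elements are the points of $S\cap Q$. Let $A=Z(x)$ and $B=Z(y)$ belong to $J$, with $A_j=\{u_j\}\ne\{v_j\}=B_j$. Every point $z$ of a geodesic from $x$ to $y$ in $K$ satisfies
\[
A_i\cap B_i\subseteq Z(z)_i\subseteq A_i\cup B_i\quad\text{for all }i.
\]
The closed sets given by $z_j(u_j)=0$ and by $z_j(v_j)=0$ cover this geodesic, so they meet on it. Thus $J$ is sign-convex, and $S\cap Q$ is ample by (A).
\end{proof}

\begin{remark}
In contrast to the binary case, closed weakly convex sets cannot be allowed in (v). Let $U_1=\{a,b,c\}$ and $U_2=\{1,2\}$, and keep $x_1(c)=0$. Starting from $x_1(a)=0$, $x_1(b)=1$, and $x_2=(0,1)$, first raise $x_1(a)$ to $1$. Then move $x_2$ through $(0,0)$ to $(1,0)$, and finally lower $x_1(b)$ to $0$. This geodesic has the pattern $\{a1,c1,c2,b2\}$, which violates (E) on $[a1,b2]$.
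\end{remark}

We conclude with the intrinsic version, in which no product is given in advance.

\begin{theorem}\label{prisms}
For a prism complex $X$ with its canonical metric, the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $X$ is isomorphic to $\Pi(S)$ for an ample subset $S$ of a Cartesian product;
\item[\rm(ii)] $X$ embeds isometrically into $\ell_1$;
\item[\rm(iii)] $b_1(X)=0$, and $X$ is pentagonal or has negative type;
\item[\rm(iv)] $X^\square$ is isomorphic to the cubihedron of an ample set.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary \ref{cubes}, applied to $X^\square$, shows that (ii), (iii), and (iv) are equivalent. If (i) holds, then $X^\square$ is realized, with unit cubes, by
\[
\Bigl\{x\in M\cap[0,1]^\Lambda:\ \prod_i\{a:x_i(a)<1\}\subseteq S\Bigr\}.
\]
The paths constructed for Theorem \ref{products}(v) show that this set is weakly convex. Thus (i)$\Rightarrow$(ii).

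Assume (ii)--(iv). The Hasse diagram of $P$ is then the graph of an ample set. Each covering pair is parallel, in a cube of $X^\square$, to a half-edge. So the nonconstant coordinates of this ample set correspond to the halfspaces of $X$, and by Lemma \ref{orientation} the correspondence is bijective. Call the halfspaces \emph{letters}, and let $\Lambda(c)$ be the set of letters containing $c$. Then $\Lambda(P)$ is an ample family of sets, and passing from a facet to a cell adds exactly one letter.

Write a cell $c$ as a product of simplices on sets $C_i$ of size at least two, its \emph{factors}. The covering pairs in $c$ that add a given element of $C_i$ are connected through $4$-cycles, so they add the same letter. Distinct elements give distinct letters. Indeed, either some vertex of $c$ avoids both, and a maximal chain from it to $c$ adds both, or the two elements form a factor and distinguish the ends of an edge. We may therefore regard the factors as disjoint subsets of $\Lambda(c)$. The faces of $c$ arise by deleting letters of factors without exhausting any factor.

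Call two distinct letters $a,b$ \emph{mates} if they lie in a common factor of some cell. The cells $c$ with $a,b\in\Lambda(c)$ induce a connected subgraph of the Hasse diagram, since $\Lambda(P)$ is isometric. Lying in a common factor is preserved along the edges of this subgraph, in both directions. Hence
\begin{equation}\label{mates}
\text{any two mates in $\Lambda(c)$ lie in a common factor of $c$.}\tag{M}
\end{equation}

Let $a\ne a'$ be mates of $b$. Choose edges $m$ and $m'$ with factors $\{a,b\}$ and $\{a',b\}$. By \eqref{mates}, the only mate of $b$ in $\Lambda(m)$ is $a$, and the only one in $\Lambda(m')$ is $a'$. By the isometry of $L^e$ in (B), some shortest path from $m$ to $m'$ consists of cells from which $b$ can be deleted. Each such cell contains a mate of $b$, and all its letters lie in $\Lambda(m)\cup\Lambda(m')$. So it contains $a$ or $a'$. Only one letter changes at each step, so some cell of the path contains $a$, $a'$, and $b$. By \eqref{mates}, $a$ and $a'$ are mates.

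The letters thus split into classes $U_1,\dots,U_k$ of mutual mates. Deleting a letter always leaves a mate of it. As the Hasse diagram is connected, every $\Lambda(c)$ therefore meets every class. By \eqref{mates}, $\Lambda(c)\cap U_i$ is a singleton or a factor of $c$. So the vertices form a set $S\subseteq\prod_iU_i$, and $X$ is a subcomplex of $\Pi(S)$.

Suppose that $B\subseteq S$ is a minimal box that is not a cell, and choose $i$ with $\#B_i\ge2$. Consider the face of the hypercube in which the letters of $B_i$ vary and all others are as in $B$. It meets $\Lambda(P)$ in the sets corresponding to the nonempty proper subsets of $B_i$. This contradicts the last assertion of (B). Hence $X=\Pi(S)$.

Finally, let $Q$ be an interval between two points of $S$. The boxes of $S\cap Q$ form the intersection of $\Lambda(P)$ with a face of the hypercube. So $\Baryc(S\cap Q)$ is isometric in the grid, and $S\cap Q$ is ample by (A). By (E), $S$ is ample.
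\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} F. Ardila and M. Develin, Tropical hyperplane arrangements and oriented matroids, \emph{Math. Z.} 262 (2009), 795--816.

\bibitem{Av} D. Avis, Hypermetric spaces and the Hamming cone, \emph{Canad. J. Math.} 33 (1981), 795--802.

\bibitem{BCDK06} H.-J. Bandelt, V. Chepoi, A. Dress, and J. Koolen, Combinatorics of lopsided sets, \emph{European J. Combin.} 27 (2006), 669--689.

\bibitem{BCDK} H.-J. Bandelt, V. Chepoi, A. Dress, and J. Koolen, Geometry of ample/lopsided sets, arXiv:2603.27835.

\bibitem{BCK} H.-J. Bandelt, V. Chepoi, and K. Knauer, COMs: complexes of oriented matroids, \emph{J. Combin. Theory Ser. A} 156 (2018), 195--237.

\bibitem{CHLT} R. Campbell, K. Hendrey, B. Lund, and C. Tompkins, Metric graphs of negative type, arXiv:2501.07098.

\bibitem{CLY} M. Celaya, G. Loho, and C. H. Yuen, Patchworking oriented matroids, arXiv:2010.12018.

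\bibitem{CM} V. Chepoi and M. Maat, Ample sets in Cartesian products, arXiv:2607.04014.

\bibitem{DL} M. Deza and M. Laurent, \emph{Geometry of Cuts and Metrics}, Springer, 1997.

\bibitem{Dj} D. \v Z. Djokovi\'c, Distance-preserving subgraphs of hypercubes, \emph{J. Combin. Theory Ser. B} 14 (1973), 263--267.

\bibitem{KL} S. Klav\v zar and A. Lipovec, Partial cubes as subdivision graphs and as generalized Petersen graphs, \emph{Discrete Math.} 263 (2003), 157--165.

\bibitem{KM} K. Knauer and T. Marc, On tope graphs of complexes of oriented matroids, \emph{Discrete Comput. Geom.} 63 (2020), 377--417.

\bibitem{La} J. Lawrence, Lopsided sets and orthant-intersection by convex sets, \emph{Pacific J. Math.} 104 (1983), 155--173.

\bibitem{LS} G. Loho and M. Skomra, Signed tropical halfspaces and convexity, arXiv:2206.13919.

\bibitem{RW} R. L. Roth and P. M. Winkler, Collapse of the metric hierarchy for bipartite graphs, \emph{European J. Combin.} 7 (1986), 371--375.

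\end{thebibliography}

\end{document}
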